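\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cE{\mathcal E}

\begin{document}
\title{A power-law lower bound for persistence in the two-dimensional zero-temperature Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the probability that a given spin does not flip up to time $t$ in the zero-temperature Glauber dynamics of the Ising model on $\Z^2$, started from independent symmetric spins. Derrida, Bray and Godr\`eche \cite{DBG} predicted in 1994 that it decays like a power of $t$. Nanda, Newman and Stein \cite{NNS} proved that it tends to zero.

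We prove the lower half of the prediction: the probability is at least $t^{-C}$, so the persistence exponent cannot be infinite. We also obtain the upper bound $(\log t)^{-c}$. A polynomial upper bound remains open.

\bigskip\noindent
{\it MSC} 2020. Primary 60K35, 82C20; Secondary 60F10.\\
{\it Key words and phrases.} Glauber dynamics, coarsening, persistence.
\end{abstract}

\section{Introduction and main results}

\subsection{The zero-temperature Ising model}

For $\sigma\in\{-,+\}^{\Z^2}$, let $k_x(\sigma)$ be the number of nearest neighbours of $x$ whose spin differs from $\sigma(x)$, and let $\sigma^x$ be $\sigma$ with the spin at $x$ reversed. Zero-temperature Glauber dynamics is the Markov process $(\sigma_t:t\ge0)$ generated by
\begin{equation}
\cL f(\sigma)=\sum_{x}c_x(\sigma)\big(f(\sigma^x)-f(\sigma)\big),\qquad
c_x=\begin{cases}0&\text{if }k_x\le1,\\ 1/2&\text{if }k_x=2,\\ 1&\text{if }k_x\ge3.\end{cases}
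\end{equation}
We call $x$ \emph{neutral} if $k_x=2$, \emph{lowering} if $k_x\ge3$, and \emph{active} in either case. Unless stated otherwise, the initial spins are independent and symmetric. See \cite{Lig} for background.

We use the following graphical construction. Take independent rate $1/2$ Poisson processes $\cN^{\pm}_{x,j}$, for $x\in\Z^2$ and $j\in\{2,3\}$. At a point of $\cN^\pm_{x,j}$, the spin at $x$ is set to $\pm$ if at least $j$ of its neighbours have that sign, and is left alone otherwise. Then:
\begin{enumerate}
\item[1)] The trajectory is increasing in the initial configuration and in the processes $\cN^+$, and decreasing in the processes $\cN^-$.
\item[2)] Events that are increasing in this sense are positively correlated (the Harris--FKG inequality, \cite[Theorem 20.4]{LP}).
\item[3)] The law of the process is invariant under the symmetries of $\Z^2$ and under reversal of all spins.
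\end{enumerate}

Our subject is the persistence probability
\begin{equation}
p(t)=\P\big(\sigma_s(0)=+\ \text{ for all } s\le t\big).
\end{equation}
The density of spins that have not flipped by time $t$ is $2p(t)$.

\subsection{Asymptotic behavior of the persistence probability}

On the basis of simulations, Derrida, Bray and Godr\`eche \cite{DBG} and Stauffer \cite{Sta} predicted that
\begin{equation}\label{pred}
p(t)=t^{-\theta+o(1)}\qquad\text{for some }\theta\in(0,\infty).
\end{equation}
Nanda, Newman and Stein \cite{NNS} showed that every spin flips infinitely often, so that $p(t)\to0$. Camia, De Santis and Newman \cite{CDN} went on to study the growth of clusters and the recurrence of local configurations. In the other direction, $p(t)\ge e^{-t}/2$ is immediate. We have found in the literature neither a polynomial lower bound nor a rate for the convergence to zero.

\subsection{Results}

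Write $B(z,r)$ for the closed Euclidean ball and $Q(z,r)=(z+[-r,r]^2)\cap\Z^2$.

\begin{theorem}\label{Th1}
There are constants $C_1,c_1\in(0,\infty)$ such that, for all large $t$,
\begin{equation}
p(t)\ \ge\ \P\big(\sigma_s=+\text{ on }B(0,c_1\sqrt s)\text{ for all }s\le t\big)\ \ge\ t^{-C_1}.
\end{equation}
\end{theorem}

\begin{theorem}\label{Th2}
There is a constant $c_2>0$ such that, for all large $t$,
\begin{equation}
p(t)\le(\log t)^{-c_2}.
\end{equation}
\end{theorem}

Theorem \ref{Th1} settles the finiteness assertion in (\ref{pred}). Theorem \ref{Th2} falls short of the positivity assertion, and we do not prove that $\log p(t)/\log t$ converges. Below, $C$ and $c$ are positive finite constants that may change from line to line.

\section{Discussion}

Persistence depends on the whole history of a spin, which makes it hard to compute even at the physical level of rigor; see the survey \cite{BMS}. On $\Z$ the domain walls are annihilating random walks, and Derrida, Hakim and Pasquier \cite{DHP} found the exponent $3/8$. In the plane no exact solution is known. Simulations \cite{BCP} and an experiment on liquid crystals \cite{YPMS} give values of $\theta$ close to $0.2$.

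Rigorous quantitative results mainly concern situations in which one phase dominates. Fontes, Schonmann and Sidoravicius \cite{FSS} treated initial densities close to one. Following Spohn \cite{Spo} and Chayes, Schonmann and Swindle \cite{CSS}, Lacoin, Simenhaus and Toninelli \cite{LST} proved that a single convex droplet moves by anisotropic curvature. In particular, an isolated droplet needs area of order $t$ to last until time $t$, and such a droplet is exponentially unlikely at time zero.

The usual explanation of (\ref{pred}) is that the system at time $t$ consists of domains of size $\sqrt t$ and looks the same at every scale, so that each doubling of time costs a constant factor. This picture is unproved. One does not even know that a box of side $\sqrt t$ is crossed by a tight number of domain walls.

We avoid the issue by showing that a plus droplet can grow, with probability bounded below, in \emph{any} symmetric environment. Next to a piece of the droplet we place its mirror image, with the opposite sign. Curvature drives the walls of the environment out of the wedge between the two, however numerous these walls are. The vacated region contains large monochromatic squares, and by symmetry they are as likely to be plus as minus. Positive correlation then lets us combine these local events without any independence.

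Several ingredients are classical. Lemmas \ref{clear} and \ref{length} are lattice counterparts of Brakke's clearing-out lemma and weighted length inequality \cite{Bra}. The description of a wall by an exclusion process, and the fact that a droplet loses area at a constant rate, appear in \cite{Spo,CSS,LST}. Lemma \ref{entropy} uses entropy production in the manner of \cite{GPV}. The covering by rectangles in the proof of Lemma \ref{clear} comes from bootstrap percolation, as in \cite{FSS}.

\section{Proofs}

\subsection{Proof of Theorem \ref{Th1}}

For $s\ge0$ and $V\subset\R^2$, let $(\sigma^{s,V}_t:t\ge s)$ be obtained by setting the spins of $\sigma_s$ in $V$ to $+$ and continuing with the same Poisson processes. It is increasing in $V$ and in the sense of property 1).

Given $\eta\in(0,1)$, say that a configuration is \emph{nearly plus} on $Q(z,r)$ if this square contains at most $\eta r$ disagreeing pairs of neighbours and one of its rows is entirely plus. Define \emph{nearly minus} likewise. A square with at most $\eta r$ disagreeing pairs has a constant row and a constant column, so exactly one of the two cases occurs.

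\begin{lemma}\label{clear}
There are $\eta,\gamma>0$ such that the following holds for all large integers $r$ and every deterministic $\sigma_0$.
\begin{itemize}
\item[(i)] If $\sigma_0$ is nearly plus on $Q(0,r)$, then with probability at least $1/2$, $\sigma_{\gamma r^2}=+$ on $Q(0,r/2)$.
\item[(ii)] If $\sigma_0=+$ on $Q(0,r)$, then with probability at least $1/2$, $\sigma_t=+$ on $Q(0,r/2)$ for all $t\le\gamma r^2$.
\end{itemize}
\end{lemma}

The main step is that a flat piece of plus phase can advance, whatever its direction.

\begin{proposition}\label{grow}
There are $M,\kappa\ge1$ such that, for all large integers $r$, all $s\ge0$, all $z\in\Z^2$ and all unit vectors $\nu\in\R^2$, the set
\[
V=\{x:(x-z)\cdot\nu\le-r,\ |x-z|\le2Mr\}
\]
satisfies
\begin{equation}
\P\big(\sigma^{s,V}_{s+\kappa r^2}=+\text{ on }Q(z,r/2)\big)\ge1/8 .
\end{equation}
\end{proposition}

Both statements are proved in the next section. To deduce the theorem, fix an integer $J\ge4M^2$ with $\gamma(J/3)^2\ge\kappa$. Let $|z|\le(J+\frac12)r$ and take $\nu=z/|z|$, or any $\nu$ if $z=0$. Every $x\in V$ satisfies
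\[
|x|^2\le|z|^2-2r|z|+4M^2r^2\le J^2r^2,
\]
as one checks at the two extreme values of $|z|$. Thus $V\subset B(0,Jr)$. The lattice points of $B(0,(J+\frac12)r)$ are covered by a bounded number of such squares $Q(z,r/2)$.

Let $E(s,r)$ be the increasing event that $\sigma^{s,B(0,Jr)}$ is plus on $B(0,r/2)$ throughout $[s,s+\kappa r^2]$, and plus on $B(0,(J+\frac12)r)$ at time $s+\kappa r^2$. Proposition \ref{grow}, Lemma \ref{clear}(ii) for the square $Q(0,\lfloor Jr/2\rfloor)$, and property 2) give
\begin{equation}\label{step}
\P(E(s,r))\ge c\qquad\text{for all }s\ge0\text{ and all large }r.
\end{equation}

Take $r_0$ large and $t_0=0$, and put
\[
r_{k+1}=\big\lfloor\big(1+\tfrac1{2J}\big)r_k\big\rfloor,\qquad t_{k+1}=t_k+\kappa r_k^2 .
\]
Both sequences grow geometrically, and $t_{k+1}\le Cr_k^2$. By (\ref{step}) and property 2), the event
\[
\{\sigma_0=+\text{ on }B(0,Jr_0)\}\cap\bigcap_{k<K}E(t_k,r_k)
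\]
has probability at least $c^{K+1}$. On this event, induction shows that $\sigma_{t_k}$ is already plus on $B(0,Jr_k)$, so each restarted process coincides with $\sigma$. Hence $\sigma_s=+$ on $B(0,r_k/2)$ for $s\in[t_k,t_{k+1}]$ and $k<K$. Since $t_K\ge t$ for some $K\le C\log t$, Theorem \ref{Th1} follows.

\begin{remark}
The proof uses only properties 1)--3). Theorem \ref{Th1} therefore holds for every positively associated initial law that is invariant under the symmetries of $\Z^2$ and under spin reversal. An example is the zero-field Ising measure at or above the critical temperature.
\end{remark}

\subsection{Proof of Proposition \ref{grow}}

Away from other walls and from narrow U-turns, a wall evolves by exchanging consecutive steps. We first show that the exceptional places are rare, for every initial law. This lets us prove that a suitably weighted length of the walls almost decreases in mean. The weight spreads into a wedge as time passes, and so bounds the length of the walls found there later. We then prove Lemma \ref{clear} and conclude by reflection.

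\begin{definition}
Let $n\ge2$. A site $x$ is \emph{$n$-fragile} if there are a unit lattice vector $a$ and $0\le j\le n$ with the following property. When $x,x+a,\dots,x+(j-1)a$ are flipped in this order, each is neutral at its turn, and afterwards $x+ja$ is lowering.
\end{definition}

Lowering sites are fragile, with $j=0$. Let $a_x(t)$, $d_x(t)$ and $f_x(t)$ be the probabilities that $x$ is active, lowering and $n$-fragile at time $t$.

\begin{lemma}\label{entropy}
Let $\Lambda=Q(z,R)$ for an integer $R>2n$, and let $\partial\Lambda$ be its inner boundary. For every initial law, every bounded time interval $I$ and every $b\ge1$,
\begin{equation}
\int_I\sum_{x\in Q(z,R/2)}f_x\,dt\le Cn^3\bigg[|\Lambda|\big(1+e^{-b}|I|\big)+b\int_I\Big(\sum_{x\in\Lambda}d_x+\sum_{x\in\partial\Lambda}a_x\Big)dt\bigg].
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=\mu_t$ be the law of $\sigma_t|_\Lambda$, and put $w_x(\xi)=\E[c_x(\sigma_t);\,\sigma_t|_\Lambda=\xi]\le\mu(\xi)$. The entropy $-\sum\mu\log\mu$ is continuous in $t$ and lies in $[0,|\Lambda|\log2]$. The support of $\mu_t$ increases with $t$. So, except at finitely many times, the entropy has derivative
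\[
\sum_{x\in\Lambda}\sum_\xi w_x(\xi)\log\frac{\mu(\xi)}{\mu(\xi^x)} .
\]
For $x\notin\partial\Lambda$, the set of $\xi$ in which $x$ is neutral is invariant under $\xi\mapsto\xi^x$, and $w_x=\mu/2$ on it. Since $(u-v)\log(u/v)\ge4(\sqrt u-\sqrt v)^2$, these terms contribute at least
\[
\cE_x=\sum_{\xi:\,x\text{ neutral}}\big(\sqrt{\mu(\xi)}-\sqrt{\mu(\xi^x)}\big)^2 .
\]
Each remaining term is at least
\[
w_x(\xi)\log\frac{w_x(\xi)}{\mu(\xi^x)}\ge-b\,w_x(\xi)-e^{-b}\mu(\xi^x).
\]
Integrating, we see that $\int_I\sum_{x\in\Lambda\setminus\partial\Lambda}\cE_x\,dt$ is at most the square bracket in the statement.

Now let $E$ be the event that $x\in Q(z,R/2)$ is fragile with given $a$ and $j$. Flipping a fixed set of sites is a bijection, so the triangle inequality in $\ell^2(E)$ gives
\[
\sqrt{\mu(E)}\le\sum_{i<j}\sqrt{\cE_{x+ia}}+\sqrt{d_{x+ja}} .
\]
Square, apply Cauchy--Schwarz, and sum over $x$, $a$ and $j$.
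\end{proof}

Let $\Gamma$ be the set of dual edges separating disagreeing neighbours. Dual vertices have degree $0$, $2$ or $4$ in $\Gamma$. A \emph{side} is a maximal straight path of $\Gamma$ whose inner vertices have degree $2$. The sites bordering a side form two \emph{flanks}, on each of which the spin is constant. At each end of a side, a perpendicular edge of $\Gamma$ points to at least one flank. A \emph{neck} is a neutral site whose two disagreeing neighbours are opposite each other. A \emph{defect} is a neck or a vertex of degree $4$.

\begin{lemma}\label{geom}
(i) If a side has length at most $n$, and edges of $\Gamma$ point to the same flank at both of its ends, then this flank contains an $n$-fragile site.

(ii) To each defect with no $n$-fragile site within distance $2n$, one can assign $n$ edges of $\Gamma$ within distance $2n$, so that no edge is assigned more than $C$ times.
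\end{lemma}

\begin{proof}
Suppose that two distinct sites $x,y$ of one flank are active and $|x-y|\le n$. Flip the sites of the flank in order, from $x$ towards $y$, stopping at the first lowering site. Each site is active at its turn. If $y$ is reached it is lowering, because it has gained a disagreeing neighbour. So $x$ is $n$-fragile.

In (i), the two end sites of the flank are active, and if they coincide then that site is lowering. This proves (i).

For (ii), choose a side that ends at the given vertex, or has the given neck on a flank. Suppose its length is at most $n$. For a vertex of degree $4$, (i) applies. For a neck, either (i) applies or the flank of the neck has an active end site which is not a neck. Each case produces a nearby fragile site. So the side is longer than $n$. Moreover, non-fragile necks on one flank are more than $n$ apart. Assign to the defect the $n$ nearest edges of its side.
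\end{proof}

We now define the weight. Fix a unit vector $e\in\R^2$, let $\delta=1/1600$, and set
\begin{equation}
u(y,s)=-y\cdot e+|y|^2-3|y|^4+s\big(\tfrac18-21|y|^2\big)-\delta,\qquad 0\le s\le\tfrac1{100}.
\end{equation}
We have $D^2u(\tau,\tau)\ge(2-42s-36|y|^2)|\tau|^2$, and therefore
\begin{equation}\label{sub}
\partial_su-\tfrac12D^2u(\tau,\tau)\le-\tfrac14\qquad\text{if }\tfrac12\le|\tau|^2\le1 .
\end{equation}
Using $\max_{\rho\ge0}(\rho-3\rho^3)=2/9$ for the second line, we also have
\begin{equation}\label{signs}
\begin{aligned}
u(y,s)&\le-1&&\text{if }|y|\ge1,\\
u(y,0)&\le-\delta&&\text{if }y\cdot e\ge|y|/3,\\
u(y,\tfrac1{100})&\ge\delta/2&&\text{if }|y|\le\delta/2 .
\end{aligned}
\end{equation}
For large $\ell$, put $T=\ell^2/100$, $\lambda=\log^2\ell$ and $F(u)=\lambda^{-1}\log(1+\exp(\lambda u))$. Fix a smooth function $\chi:\R^2\to[0,1]$ equal to $1$ on $B(0,1)$ and to $0$ outside $B(0,3/2)$. Define
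\begin{equation}
\varphi(x,t)=\chi(x/\ell)\,F\big(u(x/\ell,t/\ell^2)\big),\qquad
L_t=\frac12\sum_v\deg_{\Gamma(\sigma_t)}(v)\,\varphi(v,t).
\end{equation}

\begin{lemma}\label{length}
For all large $\ell$, uniformly in $e$ and in the initial law,
\begin{equation}
\E L_T\le\E L_0+C\ell .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: estimates on the weight.} Put $h(x,t)=\ell^{-2}F'(u(x/\ell,t/\ell^2))+\ell^{-10}$. We have $0<F'\le\min(1,\lambda F)$, $0\le F''\le\lambda F'$ and $|F'''|\le\lambda^2F'$. Where $\chi\ne1$, these functions are smaller than any power of $1/\ell$, by (\ref{signs}). Together with (\ref{sub}), this gives on $B(0,2\ell)\times[0,T]$
\begin{gather}
|\partial_t\varphi|+|D^2\varphi|\le C\lambda h,\qquad|D^3\varphi|+|\partial_tD^2\varphi|\le C\lambda^2h/\ell,\label{P1}\\
\partial_t\varphi-\tfrac12D^2\varphi(\tau,\tau)\le-h/4+C\ell^{-10}\quad\text{if }\tfrac12\le|\tau|^2\le1,\label{P2}\\
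h\le\lambda\ell^{-2}\varphi+C\ell^{-10}.\label{P3}
\end{gather}
Moreover, $h$ changes by at most a factor $2$ over distances $O(\ell^{1/2})$ and times $O(\ell^{3/2})$, and its sum over the sites of $B(0,2\ell)$ is bounded.

Take $m=\lceil\lambda^2\rceil$ and $n=m^5$. A \emph{contact} is an active site whose flip creates a vertex of degree $4$. Defects, contacts and $n$-fragile sites are called \emph{bad points}.

Decompose $\Gamma$ into curves by going straight through the vertices of degree $4$. Write $X_i$ for the successive vertices of a curve, indexed cyclically if it is closed, and $\tau_i=X_{i+1}-X_i$. Sums over $i$ run over all curves, so $L=\sum_i\varphi(X_i)$. Set
\[
W_1=\sum_{i:\,|X_i|\le2\ell}h(X_i),\qquad
W_2=\sum_{\substack{x\text{ lowering}\\|x|\le2\ell}}h(x),\qquad
W_3=\sum_{\substack{x\text{ bad}\\|x|\le7\ell/4}}h(x).
\]

\emph{Step 2: the drift of $L$.} Let $\Delta(v)$ be the set of directions of the edges of $\Gamma$ at $v$. Write $v\sim x$ if $v$ is a corner of the unit cell centred at $x$. Then
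\begin{equation}\label{exact}
\cL L=\frac12\sum_v\sum_{\substack{\{a,b\}\subset\Delta(v)\\ a\perp b}}\big(\varphi(v+a+b)-\varphi(v)\big)-\frac12\sum_x(k_x-2)_+\sum_{v\sim x}\varphi(v).
\end{equation}
This is checked cell by cell. Flipping a neck leaves $L$ unchanged. Flipping another neutral site moves one corner of a wall to the opposite corner of the cell. Flipping a lowering site decreases $L$ by the sum of $\varphi$ over the corners at which two of its disagreeing edges meet.

Subtract from (\ref{exact}) the quantity $\frac12\sum_v\sum_{a\in\Delta(v)}(\varphi(v+a)-\varphi(v))$, which is zero. A vertex with $\Delta(v)=\{a,b\}$, straight or not, now contributes $\frac12D^2\varphi(v)(a,b)+O(\lambda^2h/\ell)$. A vertex of degree $4$ contributes $O(\lambda h)$. For $0\le j\le m$, define
\[
S_j=\sum_iD^2\varphi\Big(\frac{X_i+X_{i+j+1}}2\Big)(\tau_i,\tau_{i+j}),
\]
which does not depend on the orientation of the curves. By (\ref{P1}) and (\ref{P3}),
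\begin{equation}\label{LL}
\cL L\le-\tfrac12S_1+C\lambda^2\ell^{-1}W_1-c\ell^2\lambda^{-1}W_2+C\lambda W_3+C\ell^{-6}.
\end{equation}

\emph{Step 3: averaging the steps.} Call the flip of an active site \emph{ordinary} if there is no bad point within distance $1$ of it. An ordinary flip exchanges two consecutive perpendicular steps of one curve, at rate $1/2$, and changes nothing else. Any other flip alters $O(m)$ terms of $S_j$. So the other flips contribute $O(\lambda mW_3)$ to $\cL S_j$.

Call an index $i$ \emph{regular} if there is no bad point within distance $3m$ of $X_i$. In that case $\tau_{i-1},\dots,\tau_{i+m+1}$ contain no two opposite steps. Indeed, the steps between a closest opposite pair would form a side as in Lemma \ref{geom}(i). Also, every exchange of two consecutive distinct steps in this range is an ordinary flip, while exchanging equal steps has no effect.

The $i$th term of $S_j$ is affected only by the at most four exchanges involving $\tau_i$ or $\tau_{i+j}$. When $j=1$, exchanging these two with each other leaves the term unchanged. Each bad point makes $O(m^2)$ indices irregular. Summing over $i$, we obtain
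\begin{equation}\label{heat}
\cL S_1=S_2-S_1,\qquad\cL S_j=S_{j+1}-2S_j+S_{j-1}\quad(2\le j<m),
\end{equation}
up to errors $O(\lambda^2\ell^{-1}W_1+\lambda m^2W_3)$.

Let $p_j=2(m-j)/m^2$, so that $\sum_{j=1}^{m-1}p_j=1-1/m$, and put
\[
K=\sum_{j=1}^{m-1}p_j\sum_{k=1}^{j-1}(j-k)S_k .
\]
The coefficients add up to at most $m^2$. Hence $|K|\le C\lambda m^2$ and $|\partial_tK|\le C\lambda^2m^2\ell^{-1}W_1$. By (\ref{heat}),
\begin{equation}\label{LK}
\cL K=\sum_{j=1}^{m-1}p_j(S_j-S_1)+O\big(\lambda^2m^2\ell^{-1}W_1+\lambda m^4W_3\big).
\end{equation}
On the other hand, with $\bar\tau_i=(\tau_i+\dots+\tau_{i+m-1})/m$, expansion of the quadratic form gives
\begin{equation}\label{quad}
\sum_iD^2\varphi(X_i)(\bar\tau_i,\bar\tau_i)=\frac{S_0}m+\sum_{j=1}^{m-1}p_jS_j+O\big(\lambda^2m\ell^{-1}W_1\big).
\end{equation}
For regular $i$, the vector $\bar\tau_i$ has $\ell^1$-norm $1$, so (\ref{P2}) applies to it. For irregular $i$ we use (\ref{P1}). Combining (\ref{LL}), (\ref{LK}) and (\ref{quad}) with $|S_0|+|S_1|\le C\lambda W_1$ and $\lambda/m\to0$, we get for large $\ell$
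\begin{equation}\label{drift}
(\partial_t+\cL)\big(L-\tfrac12K\big)\le-\tfrac18W_1-c\ell^2\lambda^{-1}W_2+C\lambda m^4W_3+C\ell^{-6}.
\end{equation}

\emph{Step 4: the bad points.} Write $\overline W_j=\E\int_0^TW_j\,dt$. Divide $[0,T]$ into $O(\ell^{1/2})$ intervals of length at most $\ell^{3/2}$. On each of them apply Lemma \ref{entropy} with $R=\lfloor\ell^{1/2}\rfloor$ and $b=\lambda$. Multiply by $R^{-2}h(z)$, evaluated at the start of the interval, and sum over $|z|\le15\ell/8$. A site lies on $\partial Q(z,R)$ for only $O(R)$ values of $z$, and active sites border $\Gamma$. Therefore
\[
\int_0^T\sum_{|x|\le9\ell/5}h(x,t)f_x(t)\,dt\le Cn^3\big(\ell^{1/2}+\lambda\overline W_2+\lambda R^{-1}\overline W_1\big).
\]
By Lemma \ref{geom}(ii), the contribution of defects to $\overline W_3$ is at most $Cn^2$ times this bound, plus $C\overline W_1/n$.

It remains to count contacts. In each time interval, the number of flips that raise the degree of a given vertex to $4$ exceeds by at most one the number that lower it from $4$. The former occur at rate at least $1/2$ per corresponding contact. The latter occur at rate at most $4$, and only while the degree is $4$. So contacts obey the same bound as defects, up to a constant factor and an additional $C\ell^{1/2}$. Altogether,
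\begin{equation}\label{bad}
\overline W_3\le C\overline W_1/n+Cn^5\big(\ell^{1/2}+\lambda\overline W_2+\lambda R^{-1}\overline W_1\big).
\end{equation}

Integrate (\ref{drift}), take expectations and insert (\ref{bad}). We have $\lambda m^4/n\to0$, and $\lambda,m,n$ are bounded by powers of $\log\ell$. Hence the multiples of $\overline W_1$ and $\overline W_2$ are absorbed by the negative terms, and what remains is $o(\ell)$. Since also $K=o(\ell)$, the lemma follows.
\end{proof}

For Lemma \ref{clear} we use the following result of \cite[Section 2]{LST}: the lifetime of a $d\times d$ minus square surrounded by pluses, divided by $d^2$, tends to $1/2$ in probability. The minus spins never leave the square. So, by monotonicity and the Markov property, the mean lifetime is at most $Cd^2$ for all $d\ge1$.

\begin{proof}[Proof of Lemma \ref{clear}]
Write $Q=Q(0,r)$ and $N=2r+1$. No row or column of $Q$ is entirely minus, so the set of minus sites in $Q$ has perimeter at most $2\eta r$. Repeatedly add to this set any site having two neighbours in it. This does not increase the perimeter. The components of the final set are rectangles $R_j$, and no site outside their union has two neighbours in it. Their longer sides $d_j$ satisfy $\sum d_j\le\eta r$.

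Let $\xi$ be the process started from minus on $\bigcup R_j$ and plus elsewhere. The rectangles evolve separately in $\xi$, so
\begin{equation}\label{dust}
\P(\xi_{\gamma r^2}\not\equiv+)\le C\sum_jd_j^2/(\gamma r^2)\le C\eta^2/\gamma .
\end{equation}

We construct a set $A_t\subset Q$ that is protected from the outside. Call a set $A$ \emph{solid} if it meets each row and column in an interval, and if every horizontal or vertical dual line with sites of $A$ on both sides is crossed by at least two pairs of neighbours in $A$. A solid set with more than one site is bounded by a simple polygon, and its nonempty rows and columns have at least two sites. Its convex corners correspond to the sites of $A$ with exactly two neighbours in $A$. Its concave corners correspond to the sites outside $A$ with two neighbours in $A$. There are four more of the former than of the latter.

Start with $A=Q$ and declare all rectangles \emph{live}. Remove a convex corner site $x$ at the points of $\cN^-_{x,2}$, and add a concave corner site $x$ at the points of $\cN^+_{x,2}$. At time $0$, and after each such move, perform the following operations for as long as one of them applies.
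\begin{itemize}
\item[(a)] If a dual line violates solidity, keep only the larger of the two parts into which it cuts $A$.
\item[(b)] If $R_j$ is live and $R_j+Q(0,2)\not\subset A$, replace $A$ by $\{x:Q(x,d_j+2)\subset A\}$, which is disjoint from $R_j$. The rectangle $R_j$ is then no longer live.
\end{itemize}
Rows and columns of $A$ remain intervals, and once empty they remain empty.

At all times, $\sigma_t\ge\xi_t$ on the live rectangles and $\sigma_t=+$ on the rest of $A_t$. To see that this is preserved, consider a site of $A_t$ outside the live rectangles. It has at most one neighbour in them, and none if it has a neighbour outside $A_t$. So it has at least three plus neighbours, unless it is a convex corner site, in which case only $\cN^-_{x,2}$ can flip it. A concave corner site has two plus neighbours, so it is plus once added. Finally, each live rectangle is surrounded by pluses in both $\sigma$ and $\xi$.

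Let $Y=N^2-|A|$ and $\beta=1/300$. Stop the construction as soon as a move or an operation makes $Y>\beta N^2$. The moves give $Y$ drift $2$. The operations (b) remove at most $\sum_j4(d_j+2)N\le6\eta N^2$ sites in total.

Consider an operation (a), say along a horizontal line, which empties $i$ rows and $j$ columns. At most one column meets both parts, so at most $i(j+1)$ sites are removed. The part kept meets at least $N/3$ rows and $N/3$ columns. Before the cut, therefore, $Y\ge i(N/3-1)+jN/3$, which gives $i+j\le4\beta N$. Before the last operation at most $2\beta N$ rows and columns are empty. Hence all the operations (a) together remove at most $6\beta N(4\beta N+1)\le30\beta^2N^2$ sites.

By Markov's inequality, the construction stops by time $\gamma r^2$ with probability at most
\begin{equation}\label{stop}
(\gamma+6\eta)/\beta+30\beta .
\end{equation}
Take $\gamma=\beta/20$, and then $\eta$ so small that (\ref{dust}) and (\ref{stop}) add up to at most $1/2$.

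Until it stops, $A_t\supset Q(0,r/2)$. Indeed, if $x\notin A_t$, then a horizontal and a vertical half-line from $x$ miss $A_t$. Being connected, $A_t$ misses a whole quadrant at $x$. For $x\in Q(0,r/2)$ this would give $Y\ge r^2/4>\beta N^2$. This proves (i). It also proves (ii), where there are no rectangles.
\end{proof}

\begin{proof}[Proof of Proposition \ref{grow}]
Put $\ell=Mr$, with $M$ to be chosen. Pick a unit vector $e$, parallel to an axis or a diagonal, whose angle with $\nu$ lies in $[\pi/8,3\pi/8]$. The reflection $\vartheta$ in the line $\R e$ is a symmetry of $\Z^2$. The wedge
\[
U=\{x:x\cdot\nu>0,\ x\cdot\vartheta\nu>0\}
\]
has axis $e$ and half-angle in $[\pi/8,3\pi/8]$. In particular, $x\cdot e\ge|x|/3$ on $U$.

Define $\zeta_0$ to be $\sigma_s$ on $U$ and outside $B(0,\ell)$. On $B(0,\ell)\setminus U$, set
\[
\zeta_0(x)=\begin{cases}+&\text{if }x\cdot\nu<x\cdot\vartheta\nu,\\ -&\text{if }x\cdot\nu>x\cdot\vartheta\nu,\end{cases}
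\]
and let one independent fair coin decide the common sign of the remaining sites. Let $\zeta$ evolve with the Poisson points after time $s$. The law of $\zeta$ is invariant under $\zeta\mapsto-\zeta\circ\vartheta$. Moreover,
\begin{equation}\label{dom}
\zeta_t\le\sigma^{s,V_0}_{s+t}\quad\text{for all }t\ge0,\qquad V_0=\{x\in B(0,\ell):x\cdot\nu\le0\}.
\end{equation}

Apply Lemma \ref{length} to $\zeta$. By (\ref{signs}), $\varphi(\cdot,0)$ is at most $\exp(-\delta\lambda)$ on $U$ and outside $B(0,\ell)$. Elsewhere it is bounded, and $\Gamma(\zeta_0)$ has only $O(\ell)$ vertices there. Thus $L_0\le C\ell$, and so $\E L_T\le C\ell$. Since $F(u)\ge u$, we have $\varphi(\cdot,T)\ge\delta/2$ on $B(0,\delta\ell/2)$.

For large $M$, the set $U\cap B(0,\delta\ell/2)$ contains $cM^2$ disjoint squares $Q(z,r)$. In one of them, the expected number of disagreeing pairs of $\zeta_T$ is at most $Cr/M$. Fix $M$ so that this is at most $\eta r/2$. With probability at least $1/2$, $\zeta_T$ is then nearly plus or nearly minus on that square. Being nearly minus on it is exactly as likely as being nearly plus on its mirror image. Hence there is a deterministic square $Q(z,r)\subset U\cap B(0,\ell)$ on which $\zeta_T$ is nearly plus with probability at least $1/4$.

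Put $\kappa=M^2/100+\gamma$. By Lemma \ref{clear}(i), the Markov property and (\ref{dom}),
\[
\P\big(\sigma^{s,V_0}_{s+\kappa r^2}=+\text{ on }Q(z,r/2)\big)\ge1/8 .
\]
Since $z\cdot\nu\ge r$ and $|z|\le\ell$, the set $V_0$ is contained in the set $V$ associated with $z$. This proves the claim for this $z$, and translation invariance gives it for all $z$.
\end{proof}

\subsection{Proof of Theorem \ref{Th2}}

We use the theorem of K\"ohler-Schindler and Tassion \cite[Theorem 1]{KST}, in the following form. There is an increasing homeomorphism $\psi$ of $[0,1]$ such that, for every positively associated bond percolation invariant under the symmetries of $\Z^2$ and every integer $r\ge1$, if $[-r,r]\times[-3r,3r]$ is crossed from left to right with probability $\alpha$, then $[-3r,3r]\times[-r,r]$ is crossed from left to right with probability at least $\psi(\alpha)$.

\begin{lemma}\label{box}
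There is $c>0$ such that, for every large integer $r$, some deterministic time $t'\le r^{18}$ satisfies
\begin{equation}
\P\big(\sigma_{t'}=-\text{ on }Q(0,r/2)\big)\ge c .
\end{equation}
\end{lemma}

\begin{proof}
Each lowering flip removes at least two disagreeing pairs, and other flips preserve their number. Translation invariance therefore gives $\int_0^\infty d_0\,dt\le1$. Apply Lemma \ref{entropy} with $n=r^3$, $I=[0,r^{18}]$ and $b=18\log r$, divide by $R^2$, and let $R\to\infty$. We find $t'\in I$ with $f_0(t')\le Cr^{-9}\log r$.

By Lemma \ref{geom}(ii), the density of defects at time $t'$ is at most $C/n+Cn^2f_0(t')=o(r^{-2})$. So, with probability $1-o(1)$, the box $[-4r,4r]^2$ contains no defect and no $n$-fragile site.

In the absence of vertices of degree $4$, the square $Q(0,r)$ has a nearest-neighbour plus crossing from left to right or a nearest-neighbour minus crossing from top to bottom. By symmetry, each has probability at least $1/3$. Declare an edge open if both of its endpoints are minus. The crossing theorem and property 2) show that, with probability at least $\psi(1/3)^4$, a minus circuit in $Q(0,3r)$ surrounds $Q(0,r/2)$.

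A plus site inside this circuit belongs to a plus cluster contained in $Q(0,3r)$. A maximal interval in the top row of that cluster is a flank as in Lemma \ref{geom}(i), so it contains an $n$-fragile site. This has probability $o(1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Let $s$ be a large integer and $r=s^2$. Let $Z$ be the proportion of sites of $Q(0,r/2)$ that are plus throughout $[0,s]$, so that $\E Z=p(s)$.

The probability that a time-ordered chain of $k$ Poisson points, at successively neighbouring sites, reaches a given site by time $s$ is at most $(8s)^k/k!$. Hence the persistence indicators of $x$ and $y$ have covariance at most $Ce^{-|x-y|}$ once $|x-y|\ge Cs$. It follows that $\operatorname{Var}Z\le Cs^2/r^2=Cs^{-2}$.

Let $E$ be the event of Lemma \ref{box}. On $E$, no site of $Q(0,r/2)$ is plus throughout $[0,r^{18}]$. By translation invariance,
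\begin{equation}
p(s^{36})\le\E[Z;E^c]\le(1-c)\,p(s)+C/s .
\end{equation}
Iterating along $s_k=s_0^{36^k}$ gives $p(s_k)\le C(1-c)^k$. Since $p$ is nonincreasing and $\log s_k=36^k\log s_0$, the theorem follows.
\end{proof}

\end{document}
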